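\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}[1]{[\![#1]\!]}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Non-Uniform Altruism Closes the Gap\\ Between the Prices of Stability and Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the best equilibria of congestion and cost-sharing games in which player $i$ puts weight $\alpha_i$ on the social cost and $1-\alpha_i$ on his own. When all $\alpha_i$ are equal, a potential function guarantees an equilibrium that is often exponentially better than the worst one. We show that this guarantee depends on exact equality. For every number of players, every non-constant vector $\alpha$, and every class of delay functions outside one explicit family, the pure and mixed price of stability \emph{equal} the price of anarchy of coarse correlated equilibria. The exceptional family contains the affine functions, and its games have a weighted potential.

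Outside that family, we also characterize the correlated price of stability for every $\alpha$. For pairwise distinct levels, it too equals the price of anarchy, and the worst-case games are solvable by iterated strict dominance. Thus, giving a single player an arbitrarily small amount of altruism raises the price of stability of fair cost sharing from $H_n$ to at least $n$, and that of polynomial congestion games of degree $m$ from $\Theta(m)$ to $m^{\Omega(m)}$. Coarse correlation escapes this collapse in cost-sharing games: for every $\alpha$, some coarse equilibrium costs at most $H_n+1$ times the optimum.
\end{abstract}

\section{Introduction}

There are two standard ways to bound the loss caused by decentralized decisions. The \emph{price of anarchy} considers the worst equilibrium, and the \emph{price of stability} considers the best. The two can be far apart. In fair cost-sharing games with $n$ players, they are $n$ and the harmonic number $H_n$, respectively \cite{anshelevich}. For polynomial delays of degree $m$, they are $m^{\Theta(m)}$ \cite{ck,aland} and $\Theta(m)$ \cite{cg}. Such gaps are the reason to hope that a coordinator who merely suggests an equilibrium can achieve a great deal.

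Chen, de Keijzer, Kempe and Sch\"afer \cite{ckks} asked what happens to these measures when players are partially altruistic and weaker solution concepts are allowed. They found that altruism can worsen the price of anarchy, but that it improves the price of stability. For instance, $H_n$ drops to $(1-a)H_n+a$ when all players have altruism level $a$. They explained both effects by altruists regarding more states as stable, and asked which properties of a game determine whether it suffers from altruism.

Their bounds on the price of anarchy allow every player to have his own level, whereas their bounds on the price of stability require a common one. Real populations are not exactly uniform, so it matters whether this restriction is only technical. We show that it is essential. Our results are the following.

\begin{enumerate}\itemsep0pt
\item \emph{Nash equilibria.} Call a class of delay functions \emph{binomial} if, for one fixed $k$, all its members have the form $b+a\binom{x-1}{k}$. For every other class and every non-constant altruism vector, the best pure or mixed Nash equilibrium can be as bad as the worst coarse correlated equilibrium (Theorem~\ref{thm:nash}). The equality is exact for each $n$ and each vector. Games over binomial classes have a weighted potential instead (Proposition~\ref{prop:binomial}).

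\item \emph{Correlated equilibria.} If the levels are pairwise distinct, as they are for almost all vectors, the same equality holds for correlated equilibria. Our games then have only one outcome that survives iterated strict dominance (Theorem~\ref{thm:distinct}). For arbitrary vectors, the correlated price of stability equals the worst inefficiency of outcomes in which each group of equally altruistic players minimizes its own potential (Theorem~\ref{thm:group}). A mediator can therefore coordinate exactly those players whose levels coincide.

\item \emph{Fair cost sharing.} Here the solution concepts separate. Suppose that there are $k\ge2$ distinct levels, bounded away from $1$ and held by $n_1,\dots,n_k$ players. The price of stability is then
\begin{center}
\begin{tabular}{c|c|c}
pure and mixed & correlated & coarse\\ \hline
$\Theta(n)$ & $\Theta\bigl(\sum_{g}(1+\log n_g)\bigr)$ & $\Theta(\log n)$
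\end{tabular}
\end{center}
We determine the coarse value up to an additive $1$ for every altruism vector, even though no potential function is available (Theorem~\ref{thm:coarse}).
\end{enumerate}

The mechanism behind the first two results is simple. Two players who meet on a resource affect each other's perceived costs. If their levels differ, we can combine resources so that the effects cancel for one player but not for the other. Any two-player payoff table can then be imposed on one player without affecting the other's incentives. We cut a bad equilibrium into many small slices and use such tables to reward every player for adopting one slice more than the others, as in the traveler's dilemma. The rewards are needed for only one slice at a time, so their social cost is negligible.

\bigskip\noindent\textbf{Related Work.~~}
The closest work is \cite{ckks}, whose model we use. Hoefer and Skopalik \cite{hs} showed that non-uniform altruism admits a weighted potential for linear delays, and can destroy pure equilibria for convex ones. Caragiannis et al.~\cite{caragiannis} and Kleer and Sch\"afer \cite{ks} gave tight bounds for affine delays with a common preference parameter. Brown \cite{brown} showed that a partly altruistic population can do worse than a selfish one in non-atomic routing. We know of no earlier bound on the price of stability for non-uniform altruism with non-affine delays.

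Player weights are another known way to lose the potential function, and they also lead to large prices of stability \cite{cr,cggs}. Harks and Klimm \cite{hk} characterized the delay functions that guarantee pure equilibria in weighted games. Gopalakrishnan, Marden and Wierman \cite{gmw} showed that potentials are necessary for such guarantees in cost sharing. These characterizations concern existence. Ours concerns efficiency, and it applies to concepts for which existence is never in doubt.

Several ingredients come from elsewhere. That the worst coarse equilibrium of a congestion game can be matched by a pure one is due to Roughgarden \cite{roughgarden}, and was extended to other preferences by Bil\`o \cite{bilo}. Our rewards follow Basu's traveler's dilemma \cite{basu}. Slicing an outcome so that small incentives unravel it is the idea of Abreu and Matsushima \cite{am}. Our upper bound for coarse equilibria uses duality as in Hart and Schmeidler \cite{hart}, and sums cost shares along an ordering as in \cite{rs}.

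\bigskip\noindent\textbf{Models of Altruism.~~}
Convex combinations of own and social cost go back to Ledyard \cite{ledyard}. Variants appear in \cite{chenkempe,hs,caragiannis}. Section~\ref{sec:general} shows that our result for distinct levels extends to general player-specific preferences.

\section{Preliminaries}

A \emph{congestion game} has players $[n]$ and a finite set of resources. Each player $i$ has a finite set $\Sigma_i$ of strategies, and each strategy is a set of resources. Resource $e$ has a delay function $d_e:[n]\to\mathbb{R}_{\ge0}$, and its load $x_e(s)$ is the number of players using it in profile $s$. The direct cost of player $i$ is $C_i(s)=\sum_{e\in s_i}d_e(x_e(s))$. The social cost is $C=\sum_iC_i$, and $\OPT$ is its minimum.

A \emph{class} $\D$ is a set of delay functions closed under multiplication by positive reals. We do not assume monotonicity. \emph{Fair cost-sharing games} are the games over $\{c/x:c\ge0\}$. We write $\ind{A}$ for the indicator of a statement $A$.

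\begin{definition}[\cite{ckks}]
For $\alpha\in[0,1]^n$, player $i$ minimizes $(1-\alpha_i)C_i+\alpha_iC$. The vector $\alpha$ is \emph{uniform} if all its entries are equal. Its smallest and largest entries are $\check\alpha$ and $\hat\alpha$.
\end{definition}

Let $d^*(x)=x\,d(x)-(x-1)\,d(x-1)$, with $d^*(1)=d(1)$, and let
\[
f_i^d=(1-\alpha_i)\,d+\alpha_i\,d^*,\qquad P_i(s)=\sum_{e\in s_i}f_i^{d_e}(x_e(s)).
\]
We call $P_i$ the \emph{price} of player $i$. It differs from his objective by $\alpha_i$ times the social cost of the profile without him. That term does not depend on $s_i$, so we may assume that he minimizes $P_i$.

A \emph{group} $g$ is a maximal set of players with a common level $\alpha_g$. Its \emph{potential} is
\[
\Phi_g(s)=\sum_e\sum_{x=1}^{x_e(s)}f_i^{d_e}(x)\qquad\text{for any }i\in g.
\]
As in \cite{rosenthal}, a move by a member of $g$ changes $\Phi_g$ and his price by the same amount.

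\subsection{Equilibrium Concepts}

A distribution $\sigma$ over profiles is a \emph{correlated equilibrium} if $\E\,P_i(s)\le\E\,P_i(\phi(s_i),s_{-i})$ for all $i$ and all maps $\phi:\Sigma_i\to\Sigma_i$. It is a \emph{coarse equilibrium} if this holds for all constant maps. Mixed and pure Nash equilibria are the coarse equilibria that are product distributions and point masses, respectively.

\begin{definition}
A distribution $\sigma$ is \emph{group-stable} if $\E\,\Phi_g(s)\le\E\,\Phi_g(t_S,s_{-S})$ for every group $g$, every $S\subseteq g$ and every joint strategy $t_S$.
\end{definition}

Every group-stable distribution is a coarse equilibrium. The converse holds when the levels are pairwise distinct.

The \emph{ratio} of $\sigma$ is $\E\,C(s)/\OPT$, where $0/0=1$. Fix $n$, $\alpha$ and $\D$. We write $\PoA(\D,\alpha)$ for the supremum of the ratios of coarse equilibria of games over $\D$. This is the quantity that the robust price of anarchy of \cite{roughgarden,ckks} bounds from above. We write $\PoA_{\rm group}(\D,\alpha)$ for the corresponding supremum over group-stable distributions.

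The price of stability of a game is the smallest ratio of an equilibrium of the given kind. Its supremum over the games that have such an equilibrium is denoted by $\PoS_{\rm pure}$, $\PoS_{\rm mixed}$, $\PoS_{\rm corr}$ or $\PoS_{\rm coarse}$. All four are at most $\PoA$.

\subsection{Binomial Delay Functions}

\begin{definition}
A class $\D$ is \emph{binomial} if there is an integer $k\ge1$ such that every $d\in\D$ satisfies $d(x)=b+a\binom{x-1}{k}$ on $[n]$, for some reals $a,b$ depending on $d$.
\end{definition}

The case $k=1$ is that of affine functions. For $n\ge3$, a class containing $1/x$ or $x^2$ is not binomial. Write $\Delta d(x)=d(x+1)-d(x)$.

\begin{lemma}\label{lem:span}
If $\D$ is not binomial, then the vectors $(\Delta d(x),\Delta d^*(x))$ with $d\in\D$ and $x\in[n-1]$ span $\mathbb{R}^2$.
\end{lemma}
\begin{proof}
Direct calculation gives $\Delta d^*(x)=(x+1)\Delta d(x)-(x-1)\Delta d(x-1)$, where the last term is $0$ for $x=1$. Suppose that all the vectors lie on one line through the origin. Take a non-constant $d\in\D$, and let $k$ be the first point with $\Delta d(k)\ne0$. The vector at $k$ is a non-zero multiple of $(1,k+1)$. This vector spans the line, so $k$ is the same for all non-constant members of $\D$.

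For $x>k$, we obtain $(x-k)\Delta d(x)=(x-1)\Delta d(x-1)$. Hence $\Delta d(x)=\Delta d(k)\binom{x-1}{k-1}$ for all $x$, and $d(x)=d(1)+\Delta d(k)\binom{x-1}{k}$. Constant functions have this form too, so $\D$ is binomial.
\end{proof}

\subsection{Preliminary Results}

Throughout this subsection, $\D$ is not binomial. For a table $M:\Sigma_i\times\Sigma_j\to\mathbb{R}$, let $\|M\|$ be the minimum of $\sum_\ell|t_\ell|$ over all representations
\[
M(s_i,s_j)=\sum_\ell t_\ell\,a_\ell(s_i)\,b_\ell(s_j),\qquad a_\ell(s_i),\,b_\ell(s_j)\in\{-1,1\}.
\]
This is a norm, and we use two bounds on it. First, the indicator of a product set has norm at most $1$, since it equals $(1+a)(1+b)/4$ for suitable $a,b$. Second, $\ind{u(s_i)=v(s_j)}$ has norm at most $1$ for any maps $u,v$ into a finite set. Indeed, it is the average of $\chi(u(s_i))\chi(v(s_j))$ over all sign functions $\chi$ on that set. Neither bound depends on the number of strategies.

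\begin{lemma}[One-way influence]\label{lem:influence}
There is a constant $\Gamma=\Gamma(\D,\alpha)$ with the following property. Given a game over $\D$, players $i\ne j$ and a table $M$, we can add new resources with delays in $\D$ to the strategies so that:
\begin{enumerate}\itemsep0pt
\item[(i)] $P_i$ increases by $M(s_i,s_j)$ plus a constant;
\item[(ii)] $P_j$ increases by a constant if $\alpha_j\ne\alpha_i$, and by $M(s_i,s_j)$ plus a constant otherwise;
\item[(iii)] every other price changes by an amount independent of that player's own strategy;
\item[(iv)] in every profile, the new resources have social cost at most $\Gamma\|M\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By additivity, it suffices to treat $M=t\,a(s_i)\,b(s_j)$.

A \emph{block} with parameters $d\in\D$, $x\in[n-1]$ and $\tau\ne0$ consists of two resources $e_1,e_{-1}$ with delay $2|\tau|d$. Some $x-1$ players other than $i,j$ use both resources in all their strategies. Player $i$ uses $e_{a(s_i)}$, and player $j$ uses $e_{\operatorname{sgn}(\tau)b(s_j)}$. They meet with indicator $(1+\operatorname{sgn}(\tau)ab)/2$. Their resource has load $x+1$ if they meet, and each of their resources has load $x$ otherwise. For $h\in\{i,j\}$, the block therefore adds to $P_h$ a constant plus
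\[
\tau\bigl((1-\alpha_h)\Delta d(x)+\alpha_h\Delta d^*(x)\bigr)\,ab .
\]

By Lemma~\ref{lem:span}, we can fix two pairs $(d,x)$ whose vectors $v_1,v_2$ form a basis of $\mathbb{R}^2$. Use one block for each, with parameters $\tau_1,\tau_2$, omitting a block whose parameter is zero. The coefficient of $ab$ in $P_h$ is then the inner product of $(1-\alpha_h,\alpha_h)$ with $u=\tau_1v_1+\tau_2v_2$, and $u$ can be any vector.

If $\alpha_i\ne\alpha_j$, choose $u$ to make the two coefficients $t$ and $0$. Otherwise, choose $u=(t,t)$. In both cases $|\tau_1|+|\tau_2|=O(|t|)$, which gives (iv). Every other player uses the same new resources in all his strategies, which gives (iii).
\end{proof}

To \emph{give $i$ the reward $M$} means to apply the lemma to $-M$. If $\alpha_i\ne\alpha_j$, or if $M$ depends only on $s_i$, no other player's incentives change.

In a \emph{binary game}, each player has the two strategies $0$ and $1$. We write $\zero$ and $\one$ for the constant profiles.

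\begin{lemma}\label{lem:binary}
Let $\sigma$ be a coarse equilibrium of a game $G$ over $\D$, and let $\gamma>0$. There is a binary game $B$ over $\D$ such that:
\begin{enumerate}\itemsep0pt
\item[(i)] $C(\one)\ge\E_\sigma C$ and $C(\zero)\le\OPT(G)+n\Gamma\gamma$;
\item[(ii)] if all other players play $1$, a player saves at least $\gamma$ by switching from $0$ to $1$;
\item[(iii)] if $\sigma$ is group-stable, then $\Phi_g(\zero_S,\one_{-S})\ge\Phi_g(\one)+\gamma$ for every group $g$ and non-empty $S\subseteq g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $o$ be optimal in $G$. For each $s$ in the support of $\sigma$, take a copy of the resources with delays scaled by $\sigma(s)$. Strategy $1$ of player $i$ plays $s_i$ in the copy of $s$, for all $s$. Strategy $0$ plays $o_i$ in all copies. Costs, prices and potentials in this game are expectations under $\sigma$, so the claims hold with $\gamma=0$. Now give each player the reward $\gamma$ for playing $1$.
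\end{proof}

In the constructions below, $B$ is this game. We let $L\ge\gamma$ bound the absolute change in a player's price when he switches strategy in $B$. Each construction is built from $r$ copies of $B$ and has two properties as $r\to\infty$:
\begin{equation}\label{eq:goal}
\OPT\le r\,C(\zero)+o(r),\qquad\text{and every equilibrium costs at least }r\,C(\one)-o(r).
\end{equation}
By Lemma~\ref{lem:binary}(i), letting $r\to\infty$ and then $\gamma\to0$ shows that the price of stability is at least the ratio of $\sigma$.

\section{Correlated Equilibria}

\subsection{Distinct Altruism Levels}

\begin{theorem}\label{thm:distinct}
If $\D$ is not binomial and $\alpha_1,\dots,\alpha_n$ are pairwise distinct, then
\[
\PoS_{\rm corr}(\D,\alpha)=\PoA(\D,\alpha).
\]
The supremum is approached by games in which iterated elimination of strictly dominated strategies leaves a single profile.
\end{theorem}
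\begin{proof}
Let $\sigma$ be any coarse equilibrium, and take $r$ disjoint copies of $B$. Player $i$ chooses a \emph{position} $p_i\in\{0,\dots,r\}$. He plays $1$ in copies $1,\dots,p_i$ and $0$ in the rest. We call this game the \emph{ladder}. For every ordered pair $i\ne j$, give $i$ the reward $2L\,\ind{p_i=p_j+1}$. All rewards together have social cost at most $2n^2\Gamma L$, whatever $r$ is.

Suppose that all positions below some $p<r$ have been eliminated for all players. We claim that $p+1$ strictly dominates $p$ for each player $i$. At position $p$, he earns no reward. Moving to $p+1$ changes his play only in copy $p+1$. If some other player is at $p$, he loses at most $L$ in that copy and gains a reward of at least $2L$. Otherwise, all others play $1$ in that copy, and he saves at least $\gamma$.

By induction, only $(r,\dots,r)$ survives. Correlated equilibria use only surviving strategies, so each costs at least $r\,C(\one)$. The profile $(0,\dots,0)$ costs at most $r\,C(\zero)+O(1)$. This proves \eqref{eq:goal}.
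\end{proof}

\subsection{Arbitrary Altruism Levels}

Players with equal levels cannot influence each other in one direction only. The next theorem measures exactly how much a mediator gains from this.

\begin{theorem}\label{thm:group}
If $\D$ is not binomial, then $\PoS_{\rm corr}(\D,\alpha)=\PoA_{\rm group}(\D,\alpha)$ for every $\alpha$.
\end{theorem}

The upper bound is the following lemma.

\begin{lemma}\label{lem:meta}
Every game has a group-stable correlated equilibrium.
\end{lemma}
\begin{proof}
Regard each group $g$ as one player who picks a joint strategy to minimize $\Phi_g$, and take a mixed Nash equilibrium of this game. Conditioned on the joint strategy drawn for $g$, no change by any subset of $g$ lowers the expectation of $\Phi_g$. This gives group stability. Applied to single members, it gives the conditions for a correlated equilibrium.
\end{proof}

For the lower bound, we blur the ladder. Single steps by the members of a group then add up to nearly the same change in potential as a joint step.

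\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $B$ come from a group-stable $\sigma$. Fix a large integer $W$, independent of $r$, and put $\eta=W^{-2}$ and $R=W^3$.

\smallskip\noindent\emph{The game.}
For each $c\in[r]$ and $\xi\in[W]^n$, take a copy of $B$ scaled by $W^{-n}$. Player $i$ chooses $p_i\in\{W,\dots,r+W\}$ and plays
\[
y^c_i=\ind{p_i\ge c+\xi_i}
\]
in copy $(c,\xi)$. We regard $\xi$ as uniformly random. The same formula gives $y^0=\one$.

Let $h(t)=t+W$ for $-W\le t\le R$, and $h(t)=0$ otherwise. For each ordered pair $i,j$ from different groups, give $i$ the reward $2L\,h(p_i-p_j)$. This table has norm at most $2L\sum_th(t)$, so the rewards have social cost $O(1)$ as $r\to\infty$. In the profile $(W,\dots,W)$, all copies with $c\ge W$ are at $\zero$. Hence $\OPT\le r\,C(\zero)+O(1)$.

Fix a profile, and let $p=\min_ip_i$ and $w_i=e^{-\eta p_i}$. Let $D_i$ be the amount that $i$ saves by moving to $p_i+1$, with $D_i=0$ if $p_i=r+W$. We show that, if $W$ is large enough,
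\begin{equation}\label{eq:drift}
\sum_iw_iD_i\ \ge\ \gamma e^{-\eta p}\bigl(\ind{p\le r}-\tfrac12\bigr).
\end{equation}

\smallskip\noindent\emph{Steps within a group.}
Fix a group $g$. Let $\tilde y^c$ be $y^c$ with all players outside $g$ set to $1$. For $i\in g$, let $\delta_i(y)$ be his saving in $B$ from switching from $0$ to $1$ against $y_{-i}$. His step changes copy $(c,\xi)$ exactly on the event $A_{i,c}=\{c+\xi_i=p_i+1\}$. Note that $\sum_{c=1}^r\Pr(A_{i,c})\le1$. Define
\[
G_{i,c}=\E\bigl[\ind{A_{i,c}}\,\delta_i(\tilde y^c)\bigr],\qquad G_i=\sum_{c=1}^rG_{i,c},\qquad V_c=\E\,\Phi_g(\tilde y^c)-\Phi_g(\one),
\]
where $\Phi_g$ is the potential in $B$. We have $V_0=0$, and $V_c\ge0$ by Lemma~\ref{lem:binary}(iii).

The profile $\tilde y^{c-1}$ arises from $\tilde y^c$ by switching those $i\in g$ for which $A_{i,c}$ occurs. Switch them one at a time. Player $i$ then lowers $\Phi_g$ by exactly $\delta_i(\tilde y^c)$ if nobody else switches, and by an amount within $2L$ of it in any case. The events $A_{i,c}$ are independent across players and have probability at most $1/W$. Thus
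\[
V_c-V_{c-1}\le\sum_{i\in g}\Bigl(G_{i,c}+\frac{2nL}{W}\Pr(A_{i,c})\Bigr).
\]
If $\Pr(A_{i,c})>0$, then $p_i-W<c\le p_i$, and so $w_i\le e^{-\eta c}\le(1+2/W)w_i$. Also, $|G_{i,c}|\le L\Pr(A_{i,c})$. Multiplying by $e^{-\eta c}$ and summing over $c$ gives
\begin{equation}\label{eq:abel}
\sum_{c=1}^re^{-\eta c}(V_c-V_{c-1})\le\sum_{i\in g}w_i\Bigl(G_i+\frac{8nL}{W}\Bigr).
\end{equation}
Summation by parts turns the left-hand side into $\sum_c\omega_cV_c$, where $\omega_c\ge0$ and $\sum_{c=c_0}^r\omega_c=e^{-\eta c_0}$. It is therefore non-negative. If $p\le r$ and $g$ contains a player at position $p$, that player plays $0$ in all copies with $c\ge p$. Then $V_c\ge\gamma$ for these $c$, and the left-hand side is at least $\gamma e^{-\eta p}$. Adding \eqref{eq:abel} over all groups, we get
\begin{equation}\label{eq:within}
\sum_iw_iG_i\ge e^{-\eta p}\Bigl(\gamma\ind{p\le r}-\frac{8n^2L}{W}\Bigr).
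\end{equation}

\smallskip\noindent\emph{The effect of other groups.}
If $p_i=r+W$, then $D_i=G_i=0$. Consider any other player $i$, and call him \emph{exposed} if $p_j<p_i+W$ for some $j$ outside his group. If he is not exposed, all other groups play $1$ in every copy changed by his step, so he saves exactly $G_i$ in the copies. If he is exposed, he saves at least $G_i-2L$ there.

Suppose that $p_i<p+R$. Then $p_i-p_j<R$ for all $j$, so his step lowers none of his rewards. If he is exposed, it raises one of them by $2L$. Hence $D_i\ge G_i$.

Suppose instead that $p_i\ge p+R$. Then $D_i\ge G_i-2L-2nL(R+W)$ and $w_i\le e^{-\eta p}e^{-W}$.

Together with \eqref{eq:within}, these bounds prove \eqref{eq:drift} as soon as
\[
\frac{8n^2L}{W}+ne^{-W}\bigl(2L+2nL(W^3+W)\bigr)\le\frac\gamma2 .
\]

\smallskip\noindent\emph{Equilibria.}
The weight $w_i$ depends only on the strategy of $i$. Every correlated equilibrium thus satisfies $\E\sum_iw_iD_i\le0$. By \eqref{eq:drift}, this implies
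\[
e^{-\eta(r-\sqrt r)}\Pr(p\le r-\sqrt r)\le e^{-\eta r}.
\]
So with probability at least $1-e^{-\eta\sqrt r}$, all copies with $c\le r-\sqrt r-W$ are at $\one$. This proves \eqref{eq:goal}, and Lemma~\ref{lem:meta} gives the matching upper bound.
\end{proof}

\section{Nash Equilibria}

Without a mediator, one player who differs from the rest is enough.

\begin{theorem}\label{thm:nash}
If $\D$ is not binomial and $\alpha$ is not uniform, then
\[
\PoS_{\rm pure}(\D,\alpha)=\PoS_{\rm mixed}(\D,\alpha)=\PoA(\D,\alpha).
\]
\end{theorem}

In the construction, one player points at the first copy that is not surely at $\one$, and everyone is rewarded for moving there. A second player relays the pointer to those who share the first player's level.

\begin{proof}
Assume that $\alpha_1\ne\alpha_2$. Let $\sigma$ be any coarse equilibrium, and take the ladder from the proof of Theorem~\ref{thm:distinct}, without its rewards. In addition to their positions, players $1$ and $2$ choose \emph{signals} $z_1,z_2\in[r]$. Put
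\[
\theta=\frac{\gamma}{4L},\qquad\varepsilon_1=\frac\gamma4,\qquad\varepsilon_{c+1}=\frac{\theta\varepsilon_c}{2n}.
\]
We give three kinds of rewards.
\begin{enumerate}\itemsep0pt
\item[(a)] Player $1$ receives $\varepsilon_{r+1}\ind{z_1=r}$. For each $j\ne1$, he also receives $\sum_{c=1}^r\varepsilon_c\ind{z_1=c}\ind{p_j=c-1}$.
\item[(b)] Player $2$ receives $\ind{z_2=z_1}$.
\item[(c)] Player $i$ receives $2L\,\ind{p_i=z_1}$ if $\alpha_i\ne\alpha_1$, and $2L\,\ind{p_i=z_2}$ otherwise.
\end{enumerate}
Their norms sum to $O(1)$ as $r\to\infty$, so $\OPT\le r\,C(\zero)+O(1)$.

Only (a) has side effects. A player $j\ne1$ with $\alpha_j=\alpha_1$ also receives the table that involves him, which takes values in $[0,\gamma/4]$. The choice of $z_1$ matters to player $1$ only through (a), and the choice of $z_2$ matters to player $2$ only through (b). Each can change his signal without changing his position.

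The profile in which all positions and signals equal $r$ is a pure Nash equilibrium. Lowering one's position loses at least $\gamma$ in the copies and $2L$ from (c), and gains at most $\gamma/4$ from (a). Changing a signal only loses a reward.

Now take any mixed Nash equilibrium. Let $p$ be the lowest position that any player uses with positive probability. Suppose for a contradiction that $p<r$.

A signal $z_1\le p$ earns nothing from (a), whereas $z_1=r$ earns a positive amount. Hence $z_1>p$ surely. By (b), $z_2$ only takes values that $z_1$ takes, so $z_2>p$ surely. In particular, position $p$ never earns the reward (c).

Let $\mu=\sum_{j\ne1}\Pr(p_j=p)$. We claim that $\mu>\theta$. Consider a player for whom the probability that some other player is at $p$ is at most $\theta$. By moving from $p$ to $p+1$, he saves at least $(1-\theta)\gamma-\theta L\ge\gamma/2$ in copy $p+1$, in expectation. He loses at most $\gamma/4$ in rewards. So he does not use $p$. If $\mu\le\theta$, this applies first to player $1$, and then to all other players. That contradicts the choice of $p$ and proves the claim.

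The signal $z_1=p+1$ thus earns more than $\theta\varepsilon_{p+1}=2n\varepsilon_{p+2}$ in expectation. Any larger signal earns at most $n\varepsilon_{p+2}$. Hence $z_1=p+1$ surely, and then $z_2=p+1$ surely. Now every player who moves from $p$ to $p+1$ saves at least $2L-L-\gamma/4>0$. So nobody uses $p$, a contradiction.

All positions therefore equal $r$ in every mixed Nash equilibrium, which proves \eqref{eq:goal}.
\end{proof}

\section{Fair Cost-sharing Games}

In this section, $\D=\{c/x:c\ge0\}$, $n\ge3$ and $\beta_i=1-\alpha_i$. A resource of cost $c$ has price $c$ for its only user, and price $\beta_ic/x$ for user $i$ at load $x\ge2$. For uniform level $a$, the price of stability is at most $(1-a)H_n+a$ \cite{ckks}. We interpret $n/0$ as $\infty$.

\begin{corollary}\label{cor:cs}
For every non-uniform $\alpha$,
\[
\frac{n}{1-\check\alpha}\le\PoS_{\rm pure}(\D,\alpha)=\PoS_{\rm mixed}(\D,\alpha)\le\frac{n}{1-\hat\alpha}.
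\]
If the levels are pairwise distinct, the same bounds hold for $\PoS_{\rm corr}(\D,\alpha)$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:distinct} and~\ref{thm:nash}, it suffices to bound $\PoA$, which we do as in \cite{ckks}. In a coarse equilibrium, $\beta_i\E\,C_i\le\E\,P_i\le\OPT$, since $i$ can switch to his strategy in an optimal profile. Summing over $i$ gives the upper bound. For the lower bound, let all players choose between two resources of costs $1$ and $n/(1-\check\alpha)$. The profile in which everyone uses the second is an equilibrium.
\end{proof}

Thus, as non-uniform vectors approach the uniform level $a<1$, the price of stability tends to $n/(1-a)$. This limit increases with altruism, while the bound $(1-a)H_n+a$ at the uniform vector decreases.

\begin{corollary}\label{cor:corr}
Let $S(\alpha)=\sum_g\bigl(\alpha_g+(1-\alpha_g)H_{|g|}\bigr)$, where the sum is over all groups. Then
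\[
S(\alpha)\le\PoS_{\rm corr}(\D,\alpha)\le\frac{S(\alpha)}{1-\hat\alpha}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:group}, it suffices to bound $\PoA_{\rm group}$. Let $\sigma$ be group-stable, and let $o$ be optimal. Write $\Phi_g(s_{-g})$ for the potential with the members of $g$ removed.

Add those members back one at a time, on their strategies in $s$. Each pays at least $(1-\hat\alpha)c_e/x_e(s)$ for each resource $e$ that he uses. If they are added on their strategies in $o$ instead, their total payment for $e$ is at most $(\alpha_g+(1-\alpha_g)H_{|g|})c_e$. Hence
\[
(1-\hat\alpha)\sum_{i\in g}\E\,C_i\le\E\bigl[\Phi_g(s)-\Phi_g(s_{-g})\bigr]\le\E\bigl[\Phi_g(o_g,s_{-g})-\Phi_g(s_{-g})\bigr]\le\bigl(\alpha_g+(1-\alpha_g)H_{|g|}\bigr)\OPT .
\]
Summing over the groups gives the upper bound.

For the lower bound, let each player choose between a common resource of cost $1$ and a private one. The private resource of the $k$-th member of $g$ costs $1$ for $k=1$, and $(1-\alpha_g)/k$ for $k\ge2$. The all-private profile costs $S(\alpha)$. If $\ell$ members of $g$ move to the common resource, they add the sum of the $\ell$ largest private costs of $g$ to $\Phi_g$, and remove no more than that. So this profile is group-stable.
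\end{proof}

For coarse equilibria, the logarithmic bound survives in full. Let $\beta_{(1)}\ge\dots\ge\beta_{(n)}$ be the $\beta_i$ in sorted order.

\begin{theorem}\label{thm:coarse}
Let $U(\alpha)=1+\sum_{k=1}^n\beta_{(k)}/k$. For every $\alpha$,
\[
U(\alpha)-1\le\PoS_{\rm coarse}(\D,\alpha)\le U(\alpha)\le1+(1-\check\alpha)H_n .
\]
\end{theorem}
\begin{proof}
By linear programming duality, the least cost of a coarse equilibrium equals
\[
\max_{\lambda\ge0}\ \min_s\ \Bigl[C(s)+\sum_i\sum_{t\in\Sigma_i}\lambda_{i,t}\bigl(P_i(s)-P_i(t,s_{-i})\bigr)\Bigr].
\]
Fix $\lambda$. We exhibit a random profile for which the bracket has expectation at most $U(\alpha)\OPT$.

Let $\lambda_i=\sum_t\lambda_{i,t}$, and let $o$ be optimal. Player $i$ draws a strategy $Q_i$ with probabilities $\lambda_{i,t}/\lambda_i$, and a time $\tau_i$ from the exponential distribution with rate $\lambda_i$. If $\lambda_i=0$, then $\tau_i=\infty$. All draws are independent. In the profile $s(\tau)$, he plays $o_i$ before time $\tau_i$ and $Q_i$ from then on. Let $A(\tau)$ be the total amount by which the switches up to time $\tau$ lowered the prices of the switching players, each measured at the moment of the switch.

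Let $R(\tau)$ be the expectation of the double sum in the bracket at $s(\tau)$. A player who has switched contributes zero, because $Q_i$ is independent of the other players' strategies. Thus
\[
R(\tau)=\sum_i\lambda_ie^{-\lambda_i\tau}\,\E\bigl[P_i(o_i,s_{-i}(\tau))-P_i(Q_i,s_{-i}(\tau))\bigr]=\frac{d}{d\tau}\E A(\tau).
\]
Now draw $\tau$ from the exponential distribution with rate $1$. Integration by parts gives $\int_0^\infty e^{-\tau}R(\tau)\,d\tau=\int_0^\infty e^{-\tau}\E A(\tau)\,d\tau$. It therefore suffices to show that $C(s(\tau))+A(\tau)\le U(\alpha)\OPT$ always.

Initially, this quantity equals $\OPT$. A switch by $i$ that changes $C$ and $C_i$ by $\Delta C$ and $\Delta C_i$ changes it by
\[
\Delta C-(\beta_i\Delta C_i+\alpha_i\Delta C)=\beta_i(\Delta C-\Delta C_i).
\]
This is $\beta_i$ times the change in the direct costs of the others. Joining a resource does not increase their costs. Leaving a resource $e$ of load $x$ increases them by at most $c_e/x$.

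Only the $x_e(o)$ original users of $e$ ever leave it, and the $j$-th to do so sees a load of at least $x_e(o)-j+1$. By the rearrangement inequality, $e$ contributes at most $c_e\sum_k\beta_{(k)}/k$ in total. Summing over the resources used in $o$ proves the upper bound. Example~\ref{ex:coarse} gives the lower bound.
\end{proof}

\begin{example}\label{ex:coarse}
We adapt the example of \cite{anshelevich}. Number the players so that $\beta_k=\beta_{(k)}$. Each chooses between a common resource of cost $1+\varepsilon$ and a private one. The private resource costs $1$ for player $1$ and $\beta_k/k$ for player $k\ge2$. A player $k\ge2$ with $\beta_k=0$ has only his private resource.

Suppose that players $k+1,\dots,n$ surely use their private resources. Then the private resource of $k$ is strictly better for him than the common one in every profile that occurs, so a coarse equilibrium surely assigns it to him. By induction, every coarse equilibrium costs $1+\sum_{k\ge2}\beta_k/k\ge U(\alpha)-1$, while $\OPT\le1+\varepsilon$.
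\end{example}

\section{Polynomial Congestion Games}

Let $\D_m$ consist of the polynomials of degree at most $m$ with non-negative coefficients. For uniform $\alpha$, the common potential lies between $C/(m+1)$ and $C$. The price of stability is then at most $m+1$.

\begin{corollary}
Let $m\ge2$, $k=\lfloor m/(2\ln m)\rfloor$ and $n\ge\max\{3,k+1\}$. For every non-uniform $\alpha$, the pure and mixed price of stability of $\D_m$ are at least $k^{m+1}$. For pairwise distinct levels, so is the correlated price of stability.
\end{corollary}
\begin{proof}
We use a cyclic instance in the style of \cite{ck,aland}. There are resources $e_1,\dots,e_n$ with delay $d(x)=x^m$. Player $i$ chooses $\{e_i\}$ or $\{e_{i+1},\dots,e_{i+k}\}$, with indices modulo $n$.

Both $d$ and $d^*(x)=(m+1)\int_{x-1}^xt^m\,dt$ grow by a factor of at least $(1+1/k)^m\ge e^{m/(2k)}\ge k$ from $x=k$ to $x=k+1$. Hence $f_i^d(k+1)\ge kf_i^d(k)$ for every level $\alpha_i$. The profile of second strategies is thus an equilibrium. It costs $nk^{m+1}$, whereas the profile of first strategies costs $n$. Now apply Theorems~\ref{thm:distinct} and~\ref{thm:nash}.
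\end{proof}

It remains to treat the classes that we excluded. For $k=1$, the potential below is that of \cite{hs}.

\begin{proposition}\label{prop:binomial}
If $d_e(x)=b_e+a_e\binom{x-1}{k}$ for all $e$, then the game has a weighted potential for every $\alpha$. If all $a_e,b_e\ge0$, its pure price of stability is at most $k+1$.
\end{proposition}
\begin{proof}
We have $x\,d_e(x)=b_ex+(k+1)a_e\binom{x}{k+1}$, and so $f_i^{d_e}(x)=b_e+(1+k\alpha_i)a_e\binom{x-1}{k}$. A move by $i$ therefore changes
\[
\Psi(s)=\sum_e\Bigl(a_e\binom{x_e(s)}{k+1}+\sum_{j:\,e\in s_j}\frac{b_e}{1+k\alpha_j}\Bigr)
\]
by his change in price divided by $1+k\alpha_i$. For non-negative coefficients, $C/(k+1)\le\Psi\le C$. A minimizer of $\Psi$ is then an equilibrium of cost at most $(k+1)\OPT$.
\end{proof}

For affine delays and $n\ge3$, the price of anarchy of selfish players is $5/2$ \cite{ck}. After a small perturbation, the worst equilibrium is strict, so it persists for all $\alpha$ near $\zero$. The price of stability stays at most $2$. Theorems~\ref{thm:distinct} and~\ref{thm:nash} therefore do fail for this binomial class.

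\section{General Preferences}\label{sec:general}

The proof of Theorem~\ref{thm:distinct} uses little about altruism. Suppose that player $i$ evaluates a resource with delay $d$ and load $x$ by an arbitrary number $f_i^d(x)$, which scales with $d$, and that he minimizes the sum over his resources. This covers spite, player-specific taxes, and player-specific weights on different kinds of resources. Let $v_i$ be the vector with entries $\Delta f_i^d(x)$, for $d\in\D$ and $x\in[n-1]$.

\begin{proposition}
If $n\ge2$ and $v_1,\dots,v_n$ are pairwise linearly independent, then the pure, mixed and correlated price of stability all equal the coarse price of anarchy.
\end{proposition}
\begin{proof}
For $i\ne j$, some two coordinates of $v_i$ and $v_j$ form an invertible matrix. With the two corresponding blocks, the proof of Lemma~\ref{lem:influence} adds any table to $P_i$ and a constant to $P_j$. Lemma~\ref{lem:binary}(i)--(ii) and the proof of Theorem~\ref{thm:distinct} need nothing else. The surviving profile is a pure Nash equilibrium and the only correlated equilibrium.
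\end{proof}

\section{Conclusions and Future Work}

Outside the binomial classes, the advantage of the best Nash equilibrium over the worst one requires all players to be exactly equally altruistic. For generic altruism, the price of anarchy is approached by games with a unique correlated equilibrium, so equilibrium selection cannot improve on it. In cost-sharing games, a logarithmic guarantee for all vectors is restored only by coarse correlation, where players commit before they see their recommendation.

Our results have two limitations. First, the constructions use unrestricted strategy sets, as in \cite{ckks}, and they do not settle the question for paths in a network. The undirected case is of particular interest, since selfish players there have price of stability $O((\log\log n)^2)$ \cite{mamageishvili}. Second, we have bounded the coarse price of stability sharply only for cost sharing. An exact description for all delay functions remains open.

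It would also be useful to bound the effect of small differences in altruism on games of limited size. Our lower bounds use more slices as the levels get closer.

\end{document}
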